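\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{corol}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dis}[prop]{Discussion}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ws}{W_2^s}
\newcommand{\wk}{W_2^k}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{Approximation orders of shift-invariant subspaces of $W_2^s(\R^d)$:\\
a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Holtz and Ron's characterization of the approximation
orders of finitely generated shift-invariant subspaces of Sobolev spaces, in both
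the stationary and the nonstationary case, with no added assumption on the
generators. The proof constructs no approximant. It uses neither the earlier $L_2$
characterization nor the structure theory of shift-invariant spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General}

This note concerns the rate at which smooth functions on $\R^d$ can be approximated
from dilates of \emph{shift-invariant (SI) spaces}. The error is measured in the
\textbf{Sobolev space} $\ws=\ws(\R^d)$, $s\in\R$. It consists of the tempered
distributions $f$ whose Fourier transform is a function with
\[
\|f\|_{\ws}:=\|(1+|\cdot|)^s\wh f\,\|_{L_2}<\infty .
\]
For a finite set $\Phi\subset\ws$, let $S_\Phi$ be the closed linear span in $\ws$ of
the \textbf{shifts} $\phi(\cdot-j)$, $\phi\in\Phi$, $j\in\Z^d$. Such a space is called
\textbf{finitely generated} (FSI), and \textbf{principal} (PSI) if $\Phi$ has one
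element. Finite sets $\Phi_h\subset\ws$ give rise to the \textbf{FSI ladder}
\[
S^h:=\{g(\cdot/h):\ g\in S_{\Phi_h}\},\qquad h>0,
\]
which is \textbf{stationary} if $\Phi_h=\Phi$ for all $h$. The ladder
\textbf{provides approximation order} $k>s$ if there is a constant $C$ such that
\begin{equation}\label{order}
\inf_{g\in S^h}\|f-g\|_{\ws}\le C\,h^{k-s}\|f\|_{\wk},\qquad f\in\wk,\quad h>0 .
\end{equation}

For $s=0$, the ladders with this property were determined by de Boor, DeVore and Ron
\cite{BDR1,BDR2,BDR3}. Simultaneous approximation of derivatives from PSI spaces was
studied by Zhao \cite{Z}. The main theorem of Holtz and Ron \cite[Theorem~21]{HR},
together with its PSI version \cite[Theorem~7]{HR}, covers every real $s$. It
expresses (\ref{order}) through the decay, at the origin, of a quotient of two
Gramians. We prove these theorems here, as Theorem~\ref{main} and
Corollary~\ref{psi}. Their applications in \cite{HR} to refinement equations are not
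revisited.

\subsection{Motivation}

The characterization assumes no decay, stability or independence of the shifts. The
effort in the existing proofs goes into finding an approximant in this generality.
Our point is that it need not be found.

\begin{dis}
\textbf{(1)} In \cite{HR}, the ladder is converted into a nonstationary ladder in
$L_2$. The new ladder is identified by means of the structure theorem of
\cite{BDR2}, which describes all the elements of an FSI space on the Fourier domain.
Then the $L_2$ characterization \cite[Theorem~2.7]{BDR3} is quoted. The latter
builds on the analysis of orthogonal projectors onto SI spaces in \cite{BDR1,BDR2}.

\textbf{(2)} The shortest alternative known to us goes through the range function
theorem (\cite{He,BDR2,Bo}; for $\ws$, \cite{AAP}). One solves a least squares
problem on each coset $\omega+2\pi\Z^d$ of the frequency domain, and assembles the
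solutions into an approximant. Two facts are needed for this: the solutions depend
measurably on $\omega$, and the assembled function lies in the closed span of the
shifts. Other treatments restrict the generators. The FSI case in the survey
\cite{JP} assumes stability, and the recent Sobolev estimates for quasi-projections
in \cite{KK} concern one compactly supported generator and $s\ge0$.

\textbf{(3)} The proof below uses neither of the two facts in (2). All it needs to
know about the error of best approximation is that it is orthogonal to $S_\Phi$. This
makes the Fourier transform of the error small near the origin. Hence the error is
small in a weaker norm, and the Cauchy--Schwarz inequality gives (\ref{order}). No
Gramian is inverted, and the argument is the same for every $s$ and every number of
generators. Apart from elementary properties of the Fourier transform, the only tools
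are the projection theorem in Hilbert space and the uniqueness theorem for Fourier
coefficients.

\textbf{(4)} The ingredients have a history. Restriction to cosets, the expression of
orthogonality to all shifts by a vanishing bracket product, and band-limited test
functions are taken from \cite{He,BDR1,BDR2}. The duality step is the
Aubin--Nitsche argument \cite{Au,N} run backwards: we deduce an approximation
estimate from a bound on the error in a weak norm. The monotonicity in $h$ that
settles the stationary case is from \cite{HR}. Our contribution is to replace the
structure theory by the duality step, which we have not seen done before.
\end{dis}

\subsection{Layout of this note}

In \S\ref{prelude} we read the quotient of Gramians as a distance in $\ell_2$, and
rescale (\ref{order}). Section~\ref{fsi} contains the one estimate on which the proof
rests (\S\ref{estimate}), followed by the characterization (\S\ref{char}).
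Section~\ref{cons} is not needed for the proof. It recovers three further results of
\cite{HR} in a few lines each.

\section{Weights and fibers: the prelude}\label{prelude}

Real numbers $k>s$ are fixed throughout. Given $h>0$, an \textbf{$h$-weight} is a
measurable function $\rho$ on $\R^d$ such that
\[
\max(|\cdot|,h)\le\rho\le|\cdot|+h .
\]
Once $\rho$ is chosen, we equip each $W_2^t$ with the equivalent norm
$\|f\|_t:=\|\rho^t\wh f\,\|_{L_2}$, and denote its inner product by
$\langle\cdot,\cdot\rangle_t$. Norms and inner products without a subscript are those
of $\ell_2:=\ell_2(2\pi\Z^d)$.

\subsection{Shifts and Gramians}

Let $Q:=[-\pi,\pi)^d$. The \textbf{fiber} of $f\in\ws$ at $\omega\in Q$ is the
sequence
\[
f_\omega:=\bigl((\rho^s\wh f\,)(\omega+\alpha)\bigr)_{\alpha\in2\pi\Z^d}.
\]
The cubes $Q+\alpha$ tile $\R^d$, so $f_\omega\in\ell_2$ for a.e.\ $\omega$, and
\begin{equation}\label{fiber}
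\langle f,g\rangle_s=\int_Q\langle f_\omega,g_\omega\rangle\,d\omega,
\qquad
(f(\cdot-j))_\omega=e^{-ij\cdot\omega}f_\omega,\quad j\in\Z^d .
\end{equation}
Regard a finite $\Phi\subset\ws$ as a column vector. Its \textbf{Gramian} and
\textbf{truncated Gramian} are
\[
G_{\Phi,\rho}:=\sum_{\alpha\in2\pi\Z^d}(\rho^{2s}\,\wh\Phi\wh\Phi^*)(\cdot+\alpha),
\qquad
G^0_{\Phi,\rho}:=\sum_{\alpha\in2\pi\Z^d\setminus0}
(\rho^{2s}\,\wh\Phi\wh\Phi^*)(\cdot+\alpha).
\]
The characterization is stated in terms of the function
\begin{equation}\label{defM}
\M_{\Phi,\rho}(\omega):=\frac1{\rho(\omega)^{2k-2s}}\,
\inf_{v\in\C^\Phi}\frac{v^*G^0_{\Phi,\rho}(\omega)v}{v^*G_{\Phi,\rho}(\omega)v}.
\end{equation}
The quotient here never exceeds $1$. We give it the value $1$ when its denominator
vanishes, so that such $v$ do not lower the infimum. The notation $G$, $G^0$, $\M$ is
also used with $\rho=|\cdot|$.

\begin{lem}\label{distlem}
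Let $J(\omega):=\spa\{\phi_\omega:\phi\in\Phi\}$, and let $\delta\in\ell_2$ be the
unit coordinate vector at $\alpha=0$. Then $\M_{\Phi,\rho}$ is measurable on $Q$, and
\[
\M_{\Phi,\rho}(\omega)=\rho(\omega)^{2s-2k}\dist(\delta,J(\omega))^2
\qquad\text{for a.e. }\omega\in Q .
\]
\end{lem}

\begin{proof}
The elements of $J(\omega)$ are the vectors
$x=\sum_\phi\overline{v_\phi}\,\phi_\omega$, $v\in\C^\Phi$. The squared distance from
$\delta$ to $\C x$ is $1-|x(0)|^2/\|x\|^2$, or $1$ if $x=0$. This is the quotient in
(\ref{defM}). Measurability holds because $\dist(\delta,J(\omega))$ is the infimum of
$\|\delta-x\|$ over a countable dense set of $v$.
\end{proof}

\subsection{Approximation orders}

Let $K(\Phi,\rho)$ be the smallest constant $K$ for which
\[
\inf_{g\in S_\Phi}\|f-g\|_s\le K\|f\|_k,\qquad f\in\wk .
\]

\begin{lem}\label{scale}
Let $h_0>0$, and choose any $h$-weight $\rho_h$ for each $0<h<h_0$. The ladder
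generated by $(\Phi_h)_h$ provides approximation order $k$ if and only if
$\sup_{0<h<h_0}K(\Phi_h,\rho_h)<\infty$.
\end{lem}

\begin{proof}
For $h\ge h_0$, (\ref{order}) always holds, with $g=0$ and $C=h_0^{s-k}$. For
$h<h_0$, a change of variables gives
\[
\|f(\cdot/h)\|_{W_2^t}=h^{d/2-t}\,\|(h+|\cdot|)^t\wh f\,\|_{L_2}.
\]
When this is used in (\ref{order}), with $t=s$ and $t=k$, the powers of $h$ cancel.
Since $\rho_h\le h+|\cdot|\le2\rho_h$, the best constant in (\ref{order}) for the
given $h$ is within a factor $2^{|s|+|k|}$ of $K(\Phi_h,\rho_h)$.
\end{proof}

\section{FSI ladders}\label{fsi}

\subsection{A two-sided estimate}\label{estimate}

\begin{prop}\label{key}
Let $\Phi\subset\ws$ be finite, let $\rho$ be an $h$-weight, and let $\Omega$ be the
open ball of radius $r\in(0,\pi]$ about the origin. Then
\[
\|\M_{\Phi,\rho}\|_{L_\infty(\Omega)}\ \le\ K(\Phi,\rho)^2\ \le\
\|\M_{\Phi,\rho}\|_{L_\infty(\Omega)}+r^{2s-2k}.
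\]
\end{prop}

\begin{proof}
Write $\M:=\M_{\Phi,\rho}$ and $K:=K(\Phi,\rho)$.

\emph{Lower bound.} Given a measurable $E\subset\Omega$, let
$\wh f:=\rho^{-k}\chi_E$. Then $\|f\|_k^2=\meas E$, and
$f_\omega=\rho(\omega)^{s-k}\delta$ for $\omega\in E$. If $g$ is a finite linear
combination of shifts of $\Phi$, then $g_\omega\in J(\omega)$ by (\ref{fiber}), so
Lemma~\ref{distlem} gives
\[
\|f-g\|_s^2\ge\int_E\|f_\omega-g_\omega\|^2\,d\omega\ge\int_E\M .
\]
Such $g$ are dense in $S_\Phi$. Hence $\int_E\M\le K^2\meas E$ for every $E$, and so
$\M\le K^2$ a.e.\ on $\Omega$.

\emph{Upper bound.} Given $f\in\wk$, let $u$ be $f$ minus its
$\langle\cdot,\cdot\rangle_s$-orthogonal projection onto $S_\Phi$. For
$\phi\in\Phi$, (\ref{fiber}) gives
\begin{equation}\label{orth}
0=\langle u,\phi(\cdot-j)\rangle_s
=\int_Q e^{ij\cdot\omega}\langle u_\omega,\phi_\omega\rangle\,d\omega,
\qquad j\in\Z^d .
\end{equation}
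An integrable function whose Fourier coefficients all vanish is zero. Thus
$u_\omega\perp J(\omega)$ a.e., that is,
$\langle u_\omega,\delta\rangle=\langle u_\omega,\delta-x\rangle$ for all
$x\in J(\omega)$. Therefore
\begin{equation}\label{point}
|(\rho^s\wh u)(\omega)|=|\langle u_\omega,\delta\rangle|
\le\dist(\delta,J(\omega))\,\|u_\omega\|\qquad\text{for a.e. }\omega\in Q .
\end{equation}
Using (\ref{point}) and Lemma~\ref{distlem} on $\Omega$, and $\rho\ge r$ off
$\Omega$, we get
\[
\|u\|_{2s-k}^2=\int_{\R^d}\rho^{2s-2k}|\rho^s\wh u|^2
\le\int_\Omega\M(\omega)\|u_\omega\|^2\,d\omega+r^{2s-2k}\|u\|_s^2
\le A\,\|u\|_s^2,
\]
where $A:=\|\M\|_{L_\infty(\Omega)}+r^{2s-2k}$. Finally, $u\perp f-u$, so the
Cauchy--Schwarz inequality yields
\[
\|u\|_s^2=\langle f,u\rangle_s\le\|f\|_k\,\|u\|_{2s-k}
\le\sqrt A\,\|f\|_k\,\|u\|_s .
\]
Hence $\|u\|_s\le\sqrt A\,\|f\|_k$, and $K^2\le A$.
\end{proof}

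\subsection{Characterization of approximation orders}\label{char}

\begin{thm}[{Holtz and Ron \cite[Theorem~21]{HR}}]\label{main}
Let $s\in\R$ and $k>s$.
\begin{enumerate}
\item Suppose $k\ge0$. The stationary ladder generated by a finite $\Phi\subset\ws$
provides approximation order $k$ if and only if $\M_{\Phi,|\cdot|}$ is essentially
bounded on some neighborhood of $0$.
\item Put $\rho_h:=(|\cdot|^2+h^2)^{1/2}$. The ladder generated by finite sets
$\Phi_h\subset\ws$ provides approximation order $k$ if and only if
\[
\sup_{0<h<h_0}\|\M_{\Phi_h,\rho_h}\|_{L_\infty(\Omega)}<\infty
\]
for some $h_0>0$ and some neighborhood $\Omega$ of $0$. The same holds for any other
choice of $h$-weights $\rho_h$.
\end{enumerate}
\end{thm}

\begin{proof}
Every neighborhood of $0$ contains a ball as in Proposition~\ref{key}. Part~2 is
therefore that proposition combined with Lemma~\ref{scale}.

For part~1, we apply part~2 with $\rho_h:=\max(|\cdot|,h)$ and $h<\pi$. This weight
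equals $|\cdot|$ on $Q+\alpha$ for all $\alpha\in2\pi\Z^d\setminus0$, so on $Q$ it has
the same truncated Gramian as $|\cdot|$. Since
$G_{\Phi,\rho}=G^0_{\Phi,\rho}+\rho^{2s}\wh\Phi\wh\Phi^*$, we have a.e.\ on $Q$, both
for $\rho=\rho_h$ and for $\rho=|\cdot|$,
\begin{equation}\label{B}
\M_{\Phi,\rho}=\frac1{\rho^{2k-2s}+\rho^{2k}B_\Phi},\qquad
B_\Phi:=\sup_{v\in\C^\Phi}\frac{|v^*\wh\Phi|^2}{v^*G^0_{\Phi,|\cdot|}v}\in[0,\infty].
\end{equation}
(The last quotient is read as $0$ whenever its numerator vanishes.) The exponents
$2k-2s$ and $2k$ are nonnegative. Hence $\M_{\Phi,\rho_h}\le\M_{\Phi,|\cdot|}$, with
equality where $|\cdot|\ge h$. It follows that, for every ball $\Omega\subset Q$
about $0$ and every $h_0\in(0,\pi]$,
\[
\sup_{0<h<h_0}\|\M_{\Phi,\rho_h}\|_{L_\infty(\Omega)}
=\|\M_{\Phi,|\cdot|}\|_{L_\infty(\Omega)}.\qedhere
\]
\end{proof}

\noindent\textbf{Remark on notation.} The functions $\M_{\Phi,|\cdot|}$ and
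$\M_{\Phi_h,\rho_h}$ in the statement are denoted in \cite{HR} by $\M_{\Phi,s}$ and
$\M_{\Phi_h,s,h}$. Part~1 is stated there for $k>0$ and part~2 for $k\ge0$, so both
ranges are covered. The $L_2$ characterization is the case $s=0$.

\section{Consequences}\label{cons}

\subsection{PSI ladders}

For $\phi\in\ws$, put
$[\wh\phi,\wh\phi]^0_s:=\sum_{\alpha\in2\pi\Z^d\setminus0}
|\wh\phi(\cdot+\alpha)|^2\,|\cdot+\alpha|^{2s}$, and
\[
m_{\phi,h}:=\frac1{(|\cdot|^2+h^2)^{k-s}}\;
\frac{[\wh\phi,\wh\phi]^0_s}{[\wh\phi,\wh\phi]^0_s+(|\cdot|^2+h^2)^s|\wh\phi|^2},
\qquad h\ge0,
\]
with the convention of (\ref{defM}) for a vanishing denominator.

\begin{corol}[{\cite[Theorem~7]{HR}}]\label{psi}
Let $k\ge0$ and $k>s$. The stationary ladder generated by $\phi\in\ws$ provides
approximation order $k$ if and only if $m_{\phi,0}$ is essentially bounded near $0$.
The ladder generated by $(\phi_h)_h$ does so if and only if the functions
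$m_{\phi_h,h}$, for all small $h>0$, have a common essential bound on some
neighborhood of $0$.
\end{corol}

\begin{proof}
We have $m_{\phi,0}=\M_{\phi,|\cdot|}$. For $0<h<\pi$, let $\rho_h$ be the $h$-weight
that equals $(|\cdot|^2+h^2)^{1/2}$ on $Q$ and $|\cdot|$ elsewhere. Then
$m_{\phi_h,h}=\M_{\phi_h,\rho_h}$ on $Q$. Now apply Theorem~\ref{main}.
\end{proof}

\subsection{Superfunctions}

The function $\psi$ of the next result is known as a \textbf{superfunction}. As in
\cite{BDR1} and \cite[Theorem~26]{HR}, we obtain it by projecting a function of sinc
type. That it works is read off from (\ref{point}).

\begin{corol}[{\cite[Theorem~22]{HR}}]
For each finite $\Phi\subset\ws$ there is $\psi\in S_\Phi$ such that the stationary
ladders generated by $\psi$ and by $\Phi$ provide the same approximation orders
$k\ge0$.
\end{corol}

\begin{proof}
Take $\rho:=\max(|\cdot|,1)$ and $\wh f:=\rho^{-s}\chi_Q$, so that $f_\omega=\delta$.
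Let $\psi$ be the $\langle\cdot,\cdot\rangle_s$-orthogonal projection of $f$ onto
$S_\Phi$, and let $u:=f-\psi$. The shifts of $\psi$ lie in $S_\Phi$, so (\ref{orth})
also holds with $\psi$ in place of $\phi$, and $u_\omega\perp\psi_\omega$ a.e. Thus
$\|u_\omega\|^2=\langle u_\omega,\delta\rangle$, and (\ref{point}) gives
\[
\|\delta-\psi_\omega\|=\|u_\omega\|\le\dist(\delta,J(\omega)).
\]
By Lemma~\ref{distlem}, $\M_{\psi,\rho}\le\M_{\Phi,\rho}$ a.e.\ on $Q$. By (\ref{B}),
$B_\psi\ge B_\Phi$, and hence $\M_{\psi,|\cdot|}\le\M_{\Phi,|\cdot|}$ for every $k$.
Theorem~\ref{main} shows that $\psi$ provides each order $k\ge0$ that $\Phi$
provides. The converse holds because $S_\psi\subset S_\Phi$.
\end{proof}

\subsection{Approximation orders persist in weaker norms}

\begin{corol}[{\cite[Proposition~27]{HR}}]
Let $k\ge0$ and $t\le s<k$. If the stationary ladder generated by a finite
$\Phi\subset\ws$ provides approximation order $k$ in $\ws$, then so does the one that
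$\Phi$ generates in $W_2^t$.
\end{corol}

\begin{proof}
The function $|\cdot|^{2k-2s}$ tends to $0$ at the origin. So, by Theorem~\ref{main}
and (\ref{B}), order $k$ is provided exactly when $|\cdot|^{2k}B_\Phi$ is essentially
bounded away from zero near the origin. Lowering $s$ can only increase $B_\Phi$ on
$Q$, because $|\omega+\alpha|>1$ for $\omega\in Q$ and
$\alpha\in2\pi\Z^d\setminus0$.
\end{proof}

\end{document}
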